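\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\mb}{\mathsf b}

\begin{document}
\title[A short proof of scalar curvature deformation]{A short proof of scalar curvature deformation for ALH manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Jang proved that the scalar curvature of an asymptotically locally hyperbolic (ALH) manifold with compact boundary can be perturbed freely, either by metrics that agree exponentially at the boundary or by metrics with prescribed nearby Bartnik data. We derive both theorems from one right inverse of the linearized scalar curvature, built from Taylor's formula and a scalar Dirichlet problem. No coercivity estimate, fourth order operator, or elliptic system is needed. We also recover their characterization of mass minimizers and their rigidity theorem.
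\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Fix $n\ge3$, a closed connected Riemannian manifold $(N,h_N)$ of dimension $n-1$, and $k\in\{-1,0,1\}$. These determine the \emph{reference metric}
\[
\mb=\frac{dr^2}{r^2+k}+r^2h_N .
\]
Throughout, $(M,g)$ is a smooth connected manifold with compact boundary $\Sigma$ and one end, on which $g$ approaches $\mb$ at a rate $q\in(\frac n2,n)$. Such a manifold is called \emph{asymptotically locally hyperbolic} (ALH). The linearization of the scalar curvature is
\[
L_gh=-\Delta(\tr h)+\Div\Div h-h\cdot\Ric_g .
\]

\smallskip
\noindent{\bf Sign convention:} The unit normal $\nu$ of $\Sigma$ points into $M$. We write $A_g$ for the tangential part of $\nabla\nu$, $H_g$ for its trace, and $h^\intercal$ for the restriction of a tensor $h$ to $T\Sigma$.
\smallskip

Our aim is a short proof of the two deformation theorems of L.-H.~Huang and H.~C.~Jang \cite[Theorems 1 and 2]{HJ}. The spaces are defined in Section~\ref{sec:spaces}. Elements of $\C^{\ell,\alpha}_{-q}$ decay like $r^{-q}$, and elements of $\B^{\ell,\alpha}$ also decay exponentially toward $\Sigma$.

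\begin{Theorem}\label{thm:exp}
For every $f\in\B^{0,\alpha}$, the equation $L_gh=f$ has a solution $h\in\B^{2,\alpha}$. If $\|f\|_{\B^{0,\alpha}}$ is small, there is a metric $\gamma$ with $R_\gamma=R_g+f$ and $\|\gamma-g\|_{\B^{2,\alpha}}\le C\|f\|_{\B^{0,\alpha}}$.
\end{Theorem}

\begin{Theorem}\label{thm:bartnik}
The operator
\[
T:\C^{2,\alpha}_{-q}\to\C^{0,\alpha}_{-q}\times\C^{2,\alpha}(\Sigma)\times\C^{1,\alpha}(\Sigma),\qquad Th=\big(L_gh,\,h^\intercal,\,DH|_g(h)\big),
\]
has a bounded right inverse. For every small $(f,\tau,\phi)$ in the target, there is a metric $\gamma$ with
\[
(R_\gamma,\gamma^\intercal,H_\gamma)=(R_g,g^\intercal,H_g)+(f,\tau,\phi),\qquad\|\gamma-g\|_{\C^{2,\alpha}_{-q}}\le C\|(f,\tau,\phi)\|.
\]
\end{Theorem}

In \cite{HJ}, Theorem~\ref{thm:exp} is proved by J.~Corvino's variational method \cite{Co}. This takes a coercivity estimate on the end and the weighted Schauder theory of \cite{CoH} for a degenerate fourth order operator. For Theorem~\ref{thm:bartnik}, a collar of $\Sigma$ is then transplanted into an asymptotically flat manifold. There a theorem of M.~Anderson and J.~Jauregui \cite{AJ} applies, which is reproved in \cite{HJ} by verifying the Agmon--Douglis--Nirenberg conditions for an auxiliary system. Recent results with Bartnik boundary data also use elliptic systems \cite{HH,AH} or adapt the argument of \cite{HJ}, as in \cite{Mc}.

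We replace all of this by one statement, which involves no weight at the boundary. Let $U_a$ be the closed collar of $\Sigma$ of width $a$, and set
\[
X=\{h\in\C^{2,\alpha}_{-q}:h,\nabla h,\nabla^2h\text{ vanish on }\Sigma\},\qquad Y=\{f\in\C^{0,\alpha}_{-q}:f\text{ vanishes on }\Sigma\}.
\]

\begin{Theorem}\label{thm:inverse}
The operator $L_g:X\to Y$ has a bounded linear right inverse $G$. Moreover, there are $a_0,C>0$ such that for all $0<a\le a_0$ and $f\in Y$,
\begin{equation}\label{eq:causal}
\|Gf\|_{\C^{2,\alpha}(U_a)}\le C\|f\|_{\C^{0,\alpha}(U_a)},\qquad\|Gf\|_{L^2(U_a)}\le C\|f\|_{L^2(U_a)}.
\end{equation}
\end{Theorem}

Because the same collar appears on both sides of \eqref{eq:causal}, $Gf$ inherits the decay of $f$ toward $\Sigma$. This gives Theorem~\ref{thm:exp}. Theorem~\ref{thm:bartnik} follows by first matching the data along $\Sigma$.

Near $\Sigma$, we build $G$ from an integral operator whose kernel is supported in a cone pointing into $M$. Such operators are not new. They descend from Bogovski\u{\i} \cite{Bo} and Oh--Tataru \cite{OT}, and Y.~Mao and Z.~Tao \cite{MT} applied them to the linearized scalar curvature. Isett--Mao--Oh--Tao \cite{IMOT} give a general theory, and \cite{CCN,Ma} treat bounded regions of hyperbolic space. We use the form given by Sobolev's averaged Taylor formula, for which the estimates take a few lines. Away from $\Sigma$ we use conformal variations and finitely many correction tensors, as in Corvino--Schoen \cite{CoS}. Our contribution is to combine these tools so that \eqref{eq:causal} holds and makes the weighted theory unnecessary, and to read off the decay of the cokernel from the conformal variations (Lemma~\ref{lem:decay}).

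We turn to the applications. A \emph{static potential} of $g$ is a nonzero solution $V$ of
\[
L_g^*V:=-(\Delta V)g+\nabla^2V-V\Ric_g=0.
\]
Suppose that $\mb$ has a static potential $V_0$, and let $m(\cdot,V_0)$ be the Wang--Chru\'sciel--Herzlich mass \cite{Wa1,CH}. By a \emph{competitor} we mean a metric $\gamma$ with $R_\gamma=R_g$ in a fixed neighborhood of $g$ in $g+\C^{2,\alpha}_{-q}$. The next two results are \cite[Theorems 3, 4 and 6]{HJ}. Conditions on $\Sigma$ are void if $\Sigma=\emptyset$.

\begin{Theorem}\label{thm:static}
\begin{enumerate}
\item If $g$ minimizes $m(\cdot,V_0)$ among competitors with $(\gamma^\intercal,H_\gamma)=(g^\intercal,H_g)$, then $g$ has a static potential $V$ with $V-V_0\in\C^{2,\alpha}_{1-q}$.
\item Let $V_0>0$ near infinity, and let $H_0\ge H_g$ be a continuous function on $\Sigma$. If $g$ minimizes $m(\cdot,V_0)$ among competitors with $H_\gamma\le H_0$, then in addition $V>0$ on $M$, and $VA_g=\nu(V)g^\intercal$ and $H_g=H_0$ on $\Sigma$.
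\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:rigid}
Assume the hypotheses of Theorem~\ref{thm:static}(2) with $H_0=n-1$, and let $m(g,V_0)=0$.
\begin{enumerate}
\item If $\Sigma=\emptyset$, then $k=1$ and $(M,g)$ is hyperbolic space.
\item If $\Sigma\ne\emptyset$, then $k=0$ and $h_N$ is Ricci flat. After $h_N$ is rescaled by a constant, $(M,g)$ is isometric to $([1,\infty)\times N,\,r^{-2}dr^2+r^2h_N)$.
\end{enumerate}
\end{Theorem}

The rescaling is implicit in \cite{HJ}. The equality cases of the positive mass theorems are deduced there by combining Theorem~\ref{thm:rigid} with known mass inequalities, and we have nothing to add to that step.

Theorems~\ref{thm:exp}--\ref{thm:inverse} are proved in Sections~\ref{sec:prelim}--\ref{sec:bartnik}. The last two sections prove Theorems~\ref{thm:static} and~\ref{thm:rigid}. They follow the plan of \cite{HJ}, which goes back to \cite{Ba,AJ,HJM}, with some shortcuts. No result of \cite{HJ} is used.

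\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}\label{sec:spaces}

The complement of a compact subset of $M$ is identified with $(2,\infty)\times N$. We extend $r$ and $\mb$ from near infinity to a smooth positive function and a smooth metric on $M$. Fix $\alpha\in(0,1)$. Using the balls and norms of $\mb$, set\footnote{These are the spaces of Graham--Lee \cite{GL}. The formula printed in \cite{HJ} has an extra factor $r^\alpha$ on the seminorm, but the spaces are identified there with those of \cite{GL}. See also Remark~\ref{rem:little}.}
\[
\|u\|_{\C^{\ell,\alpha}_{-s}}=\sup_{x\in M}r(x)^s\|u\|_{\C^{\ell,\alpha}(B_1(x))}.
\]
The ALH condition means that $g-\mb\in\C^{2,\alpha}_{-q}$ and $r(R_g+n(n-1))\in L^1$. The second requirement serves only to make the mass finite. Schauder estimates hold uniformly on unit balls, and as $r\to\infty$,
\begin{equation}\label{eq:asymp}
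\Ric_g=-(n-1)g+o(1),\qquad\Delta r^{-s}=\big(s(s+1-n)+o(1)\big)r^{-s},
\end{equation}
locally uniformly in $s$. The level set $S_r$ has area comparable to $r^{n-1}$, and the volume form is comparable to $r^{n-2}\,dr\,d\mathrm{vol}_N$. Integrals over $M$ and $\Sigma$ are taken with respect to $g$.

Let $t$ be the distance to $\Sigma$, so that $U_a=\{t\le a\}\cong\Sigma\times[0,a]$ for small $a$. Norms on $U_a$ are computed in a fixed finite atlas of charts $(x',t)$, and constants $C$ never depend on $a$.

Fix $\delta\in(0,1)$. Let $\rho,\psi$ be positive continuous functions on $\Int M$ with $(\rho,\psi)=(e^{-4/t},t^2)$ near $\Sigma$ and $(\rho,\psi)=(r^{n-2q-\delta},1)$ near infinity. For $\ell=0,2$, the space $\B^{\ell,\alpha}$ of \cite{HJ} has the norm
\begin{equation}\label{eq:B}
\|u\|_{\C^{\ell,\alpha}_{-q}}+\|\rho^{-\frac12}u\|_{L^2}
+\sup_x\,\psi^{4-\ell+\frac n2}\rho^{-\frac12}\Big(\sum_{j\le\ell}\psi^j\sup_{B_\psi(x)}|\nabla^ju|+\psi^{\ell+\alpha}[\nabla^\ell u]_{\alpha;B_\psi(x)}\Big),
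\end{equation}
where $\psi$ and $\rho$ are evaluated at $x$ in the last term.

\subsection{A Dirichlet problem and the static equation}

Conformal variations satisfy
\begin{equation}\label{eq:conf}
L_g(ug)=-(n-1)\Delta u-R_gu.
\end{equation}
We change this operator on a compact set so that the barrier argument of \cite{GL} applies. Fix $q'\in(q,n)$. By \eqref{eq:asymp},
\[
\big(-(n-1)\Delta-R_g\big)r^{-s}=(n-1)\big((n-s)(s+1)+o(1)\big)r^{-s}.
\]
Add a large compactly supported function to $-R_g$. This gives a smooth function $W$ and $c>0$ such that
\begin{equation}\label{eq:barrier}
P:=-(n-1)\Delta+W\quad\text{satisfies}\quad Pr^{-s}\ge c\,r^{-s}\ \text{ on }M\text{ for }0\le s\le q'.
\end{equation}
Taking $s=0$ shows that $W\ge c$.

\begin{lemma}\label{lem:P}
Let $0<s\le q'$ and $f\in\C^{0,\alpha}_{-s}$. The problem $Pu=f$, $u|_\Sigma=0$ has a unique solution $u=P^{-1}f$ tending to zero at infinity, and $P^{-1}:\C^{0,\alpha}_{-s}\to\C^{2,\alpha}_{-s}$ is bounded. If $f_1\in\C^{0,\alpha}_{-q}$ and $f_2\in\C^{0,\alpha}_{1-q}$, then $\int_Mf_1P^{-1}f_2=\int_Mf_2P^{-1}f_1$.
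\end{lemma}

\begin{proof}
Solve with zero boundary values on a compact exhaustion of $M$. By \eqref{eq:barrier} and the maximum principle, the solutions are bounded by $c^{-1}\|f\|_{\C^{0,\alpha}_{-s}}r^{-s}$. Schauder estimates give a limit with the stated bound, and the maximum principle gives uniqueness. The last claim is Green's formula, in which the term on $S_r$ is $O(r^{n-2q})$.
\end{proof}

The next lemma is a quick version of the ODE argument in \cite{HJM}.

\begin{lemma}\label{lem:static}
A distribution $V$ with $L_g^*V=0$ in $\Int M$ is smooth up to $\Sigma$. If $V$ tends to zero at infinity, then $V\equiv0$.
\end{lemma}

\begin{proof}
The trace of the equation is $(n-1)\Delta V+R_gV=0$. So $V$ is smooth in $\Int M$, and
\[
\nabla^2V=V\mathsf S,\qquad\mathsf S:=\Ric_g-\tfrac{R_g}{n-1}g=g+o(1).
\]
Along the normal geodesics of $\Sigma$ this is a linear ODE, so $V$ extends smoothly to $\Sigma$. With $|\mathsf S|$ the operator norm, the function $e=V^2+|\nabla V|^2$ satisfies
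\begin{equation}\label{eq:gronwall}
|de|\le(1+|\mathsf S|)\,e.
\end{equation}
If $V\not\equiv0$, it follows that $e>0$ everywhere and $|r\partial_r\log e|\le2+o(1)$. Hence $e\ge r^{-2-o(1)}$.

Now suppose also that $V\to0$. Since $PV=0$ near infinity, the barrier $r^{-q}$ gives $V=O(r^{-q})$, and then $e=O(r^{-2q})$ by Schauder estimates. This is a contradiction because $q>1$.
\end{proof}

\section{Deform scalar curvature and keep the metric at the boundary}\label{sec:fix}

This section proves Theorem~\ref{thm:inverse} and then Theorem~\ref{thm:exp}.

\subsection{Solving in a collar}

Let $\mathbb H_a=\{x\in\mathbb R^n:x^n\le a\}$. We write $\|\cdot\|_a$ for either the $\C^{0,\alpha}$ norm or the $L^2$ norm on $\mathbb H_a$, and later on $U_a$. Inequalities in this notation hold for both choices. Fix $\eta\in\C^\infty_c(\{|y|<2,\ y^n>1\})$ with $\int\eta=1$.

\begin{lemma}\label{lem:taylor}
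Let $0<a\le\epsilon\le1$, and let $f\in\C^{0,\alpha}(\mathbb H_\epsilon)$ have compact support and vanish on $\mathbb H_0$. Define
\[
\pi^{ij}(x)=\int_0^\epsilon s\int_{\mathbb R^n}y^iy^j\eta(y)\,f(x-sy)\,dy\,ds .
\]
Then $\pi$ vanishes on $\mathbb H_0$, is supported within distance $2\epsilon$ of the support of $f$, and solves $\partial_i\partial_j\pi^{ij}=f$. With $C$ independent of $a$ and $\epsilon$,
\[
\|\pi\|_a+\|\partial\pi\|_a\le C\epsilon\|f\|_a,\qquad\|\pi\|_{\C^{2,\alpha}(\mathbb H_a)}\le C\|f\|_{\C^{0,\alpha}(\mathbb H_a)}.
\]
\end{lemma}

\begin{proof}
The claims about the support are clear. For a smooth $\theta$ supported in the support of $\eta$, write $\theta_s*f(x)=\int\theta(y)f(x-sy)\,dy$. If $x\in\mathbb H_a$, then also $x-sy\in\mathbb H_a$. Therefore
\[
\|\theta_s*f\|_a\le\|\theta\|_{L^1}\|f\|_a,\qquad\partial_i(\theta_s*f)=s^{-1}(\partial_i\theta)_s*f .
\]
Since $\pi^{ij}=\int_0^\epsilon s\,\theta^{ij}_s*f\,ds$ with $\theta^{ij}=y^iy^j\eta$, the first estimate follows.

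A second derivative of $\pi$ has the form $\int_0^\epsilon\kappa_s*f\,\frac{ds}s$, where $\kappa$ is a second derivative of $\theta^{ij}$. Both $\kappa$ and $\partial\kappa$ have integral zero. So if $[f]$ is the H\"older seminorm on $\mathbb H_a$, then on $\mathbb H_a$ we have
\[
|\kappa_s*f|\le Cs^\alpha[f],\qquad|\partial(\kappa_s*f)|\le Cs^{\alpha-1}[f].
\]
Thus the integral converges uniformly and is bounded by $C[f]$. Its values at two points at distance $d$ differ by at most
\[
C[f]\Big(\int_0^ds^{\alpha-1}ds+d\int_d^\infty s^{\alpha-2}ds\Big)\le C[f]\,d^\alpha .
\]

To check the equation we may assume that $f$ is smooth, since $\eta_s*f\to f$ uniformly as $s\to0$. The function $F(s)=\eta_s*f$ satisfies $F(0)=f$ and $F''(s)=\partial_i\partial_j(\theta^{ij}_s*f)$. It vanishes on $\mathbb H_\epsilon$ for $s\ge\epsilon$. Taylor's formula gives $f=\int_0^\epsilon sF''(s)\,ds=\partial_i\partial_j\pi^{ij}$.
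\end{proof}

\begin{proposition}\label{prop:collar}
For some $\epsilon>0$, there is a linear map $Q$ with the following properties. If $f\in\C^{0,\alpha}(U_\epsilon)$ vanishes on $\Sigma$, then $Qf\in\C^{2,\alpha}(U_\epsilon)$ vanishes to second order on $\Sigma$ and solves $L_gQf=f$. The estimates \eqref{eq:causal} hold for $Q$ and all $a\le\epsilon$.
\end{proposition}

\begin{proof}
Take a partition of unity $\{\chi_m\}$ on $\Sigma$ subordinate to the atlas, and extend $f$ by zero to $t<0$. In the $m$-th chart, with $x^n=t$, apply Lemma~\ref{lem:taylor} to $\chi_mf$. For small $\epsilon$ this gives a tensor $\pi_m^{ij}\partial_i\otimes\partial_j$ supported in that chart. Let $\pi$ be the sum of these tensors with indices lowered, and put
\[
Q_0f=\pi-\tfrac1{n-1}(\tr\pi)g.
\]
Then $L_gQ_0f=\Div\Div\pi-Q_0f\cdot\Ric_g$. In any coordinates, $\Div\Div\pi_m$ equals $\partial_i\partial_j\pi_m^{ij}$ plus terms of order at most one in $\pi_m$. Hence $L_gQ_0=I-E$, where $Ef$ vanishes on $\Sigma$ and
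\[
\|Ef\|_a\le C\epsilon\|f\|_a\qquad(0<a\le\epsilon),
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ with $C\epsilon\le\frac12$ and set $Q=Q_0\sum_{j\ge0}E^j$. The series multiplies each $\|\cdot\|_a$ by at most $2$, so Lemma~\ref{lem:taylor} gives the estimates.
\end{proof}

\subsection{Solving on the whole manifold}

Choose smooth cutoff functions $\chi$ and $\zeta$ such that $\chi=1$ on $U_{\epsilon/2}$, $\chi$ is supported in $\{t<\epsilon\}$, $\zeta=0$ on $U_{\epsilon/4}$, and $\zeta=1$ outside $U_{\epsilon/2}$. If $\Sigma=\emptyset$, take $\chi=0$ and $\zeta=1$. By \eqref{eq:conf},
\begin{equation}\label{eq:D}
L_g(\zeta ug)=\zeta Pu+Du,\qquad D:=[P,\zeta]-(W+R_g)\zeta .
\end{equation}
The operator $D$ has order one, and its coefficients are smooth with compact support in $\Int M$. Let $X_c\subset X$ consist of the tensors that vanish near $\Sigma$.

The following lemma controls the cokernel here, and the Lagrange multiplier in Section~\ref{sec:static}.

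\begin{lemma}\label{lem:decay}
Let $\lambda\in Y^*$, and let $\beta\in\C^{0,\alpha}_{1-q}$ be a smooth symmetric tensor. Suppose that
\[
\lambda(L_gh)=\int_Mh\cdot\beta\qquad\text{for all }h\in X_c .
\]
Then there is $v\in\C^\infty(\Int M)$ with $L_g^*v=\beta$ and $\lambda(f)=\int_Mvf$ for all $f\in\C^1_c(\Int M)$. Near infinity, $v$ belongs to $\C^{2,\alpha}_{1-q}$.
\end{lemma}

\begin{proof}
The integrals of $h\cdot\beta$ converge because $2q>n$. The restriction of $\lambda$ to $\C_c^\infty(\Int M)$ is a distribution $v$ with $L_g^*v=\beta$. The trace of this equation is elliptic, so $v$ is smooth. The formula for $\lambda$ extends to $\C^1_c$ by mollification.

Let $f\in\C^\infty_c(M\setminus U_\epsilon)$ and $u=P^{-1}f$. Testing with $h=\zeta ug$ and using \eqref{eq:D}, we get $\int\zeta u\tr\beta=\int v(f+Du)$. By the symmetry of $P^{-1}$,
\[
\int_Mvf=\int_M(\zeta\tr\beta-D^*v)\,P^{-1}f=\int_Mf\,P^{-1}(\zeta\tr\beta-D^*v).
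\]
So outside $U_\epsilon$, the function $v$ equals $P^{-1}(\zeta\tr\beta-D^*v)$. This lies in $\C^{2,\alpha}_{1-q}$ because $D^*v$ has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
For $f\in Y$, the function $f_1=f-L_g(\chi Qf)$ vanishes on $U_{\epsilon/2}$, so $\zeta f_1=f_1$. Define
\[
G_0f=\chi Qf+\zeta(P^{-1}f_1)g,\qquad Kf=DP^{-1}f_1 .
\]
Then $G_0:Y\to X$ is bounded, and $L_gG_0=I+K$ by \eqref{eq:D}. The operator $K$ maps $Y$ boundedly to $\C^{1,\alpha}$ functions supported in a fixed compact subset of $\Int M$. It is therefore compact on $Y$, and $I+K$ is Fredholm.

It follows that the subspace $(I+K)Y+L_gX_c$ is closed. Suppose $\lambda\in Y^*$ annihilates it. Lemma~\ref{lem:decay} with $\beta=0$ gives a solution of $L_g^*v=0$ that tends to zero, so $v=0$ by Lemma~\ref{lem:static}. Then $\lambda(f)=-\lambda(Kf)=-\int vKf=0$ for every $f\in Y$. Thus the subspace is all of $Y$.

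Choose $h_1,\dots,h_p\in X_c$ whose images under $L_g$ span a complement of $(I+K)Y$. The kernel of $I+K$ is finite dimensional, so we can write
\[
f=(I+K)\tilde f+\sum_ic_iL_gh_i
\]
with $\tilde f$ and $c_i$ depending linearly and boundedly on $f$. Then $Gf=G_0\tilde f+\sum_ic_ih_i$ is a bounded right inverse.

Take $a_0\le\epsilon/4$ so small that every $h_i$ vanishes on $U_{a_0}$. On $U_{a_0}$ we have $\tilde f=f$ and $Gf=Q\tilde f$. So \eqref{eq:causal} follows from Proposition~\ref{prop:collar}.
\end{proof}

\subsection{Exponential decay toward the boundary}

It remains to express the norm \eqref{eq:B} through norms on collars. Put $\mu(t)=t^{-8-n-2\alpha}e^{-2/t}$. Since $\mu(t\pm t^2)/\mu(t)\to e^{\pm2}$ as $t\to0$, we can decrease $a_0$ so that on $(0,a_0]$,
\begin{equation}\label{eq:mu}
\mu\text{ is increasing},\qquad\mu(t-t^2)\le\tfrac12\mu(t),\qquad\mu(t+t^2)\le C\mu(t).
\end{equation}

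\begin{lemma}\label{lem:norm}
For $\ell=0,2$, the norm of $\B^{\ell,\alpha}$ is equivalent to
\begin{equation}\label{eq:B2}
\|u\|_{\C^{\ell,\alpha}_{-q}}+\|e^{2/t}u\|_{L^2(U_{a_0})}+\sup_{0<a\le a_0}\mu(a)^{-1}\|u\|_{\C^{\ell,\alpha}(U_a)}.
\end{equation}
\end{lemma}

\begin{proof}
Away from $\Sigma$, the first term of \eqref{eq:B} dominates the other two, because $\rho^{-1/2}\le r^q$ near infinity and $\int^\infty r^{\delta-2}dr<\infty$. Near $\Sigma$, the $L^2$ terms agree. By \eqref{eq:mu}, a unit bound on the last term of \eqref{eq:B} means, up to constants, that with $t=t(x)$,
\begin{equation}\label{eq:local}
|\nabla^ju(x)|\le t^{2(\ell+\alpha-j)}\mu(t)\quad(j\le\ell),\qquad[\nabla^\ell u]_{\alpha;B_{t^2}(x)}\le\mu(t).
\end{equation}

Assume \eqref{eq:local}, and let $x,y\in U_a$ with $t(y)\le t(x)$. Use the second bound if $y\in B_{t^2}(x)$, and the first bound otherwise. In both cases the H\"older quotient of $\nabla^\ell u$ is at most $C\mu(a)$. Hence $\|u\|_{\C^{\ell,\alpha}(U_a)}\le C\mu(a)$.

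Conversely, assume $\|u\|_{\C^{\ell,\alpha}(U_a)}\le\mu(a)$ for all small $a$. The second bound in \eqref{eq:local} holds since $B_{t^2}(x)\subset U_{t+t^2}$. Let $m_j(t)=\sup_{U_t}|\nabla^ju|$, which tends to zero with $t$. Moving toward $\Sigma$ along normal geodesics gives
\[
m_\ell(t)\le m_\ell(t-t^2)+Ct^{2\alpha}\mu(t),\qquad m_j(t)\le m_j(t-t^2)+t^2m_{j+1}(t)\quad(j<\ell).
\]
Iterate each inequality, for $j=\ell,\dots,0$ in turn. By \eqref{eq:mu} the resulting series are dominated by geometric series, and we obtain the first bound in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Note that $\B^{0,\alpha}\subset Y$. Theorem~\ref{thm:inverse} bounds the first and last terms of \eqref{eq:B2} for $Gf$ by the same terms for $f$. It also bounds the middle term, since by Fubini's theorem (a device used in \cite{Co,CaS}),
\[
\|e^{2/t}u\|^2_{L^2(U_{a_0})}=e^{4/a_0}\|u\|^2_{L^2(U_{a_0})}+\int_0^{a_0}4a^{-2}e^{4/a}\|u\|^2_{L^2(U_a)}\,da .
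\]
So $G:\B^{0,\alpha}\to\B^{2,\alpha}$ is bounded, which solves the linear problem.

Let $\mathcal N(h)=R_{g+h}-R_g-L_gh$. For small $h$ and $h'$, uniformly on collars and on unit balls,
\begin{equation}\label{eq:quad}
\|\mathcal N(h)-\mathcal N(h')\|_{\C^{0,\alpha}}\le C\big(\|h\|_{\C^{2,\alpha}}+\|h'\|_{\C^{2,\alpha}}\big)\|h-h'\|_{\C^{2,\alpha}}.
\end{equation}
For $h,h'\in\B^{2,\alpha}$, the right side carries a factor $\mu(a)^2$ on $U_a$ and a factor $r^{-2q}$ at infinity. Since $\mu$ and $\mu^2e^{2/t}$ are bounded, Lemma~\ref{lem:norm} shows that \eqref{eq:quad} also holds with the norms of $\B^{0,\alpha}$ and $\B^{2,\alpha}$.

For small $f$, the map $u\mapsto f-\mathcal N(Gu)$ is therefore a contraction of the closed ball of radius $2\|f\|_{\B^{0,\alpha}}$ in $\B^{0,\alpha}$. If $u$ is its fixed point, then $\gamma=g+Gu$ satisfies $R_\gamma=R_g+f$.
\end{proof}

\section{Deform scalar curvature and vary the Bartnik data}\label{sec:bartnik}

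We use the classical trace theorem for H\"older spaces \cite[\S2.7.2 and \S3.3.3]{Tr}. Given $u_j\in\C^{2-j,\alpha}(\Sigma)$ for $j=0,1,2$, it provides $u\in\C^{2,\alpha}(M)$ supported in $U_\epsilon$ with $\partial_t^ju|_\Sigma=u_j$, depending linearly and boundedly on the $u_j$. In a chart, one can cut off the function $\sum_j\frac{t^j}{j!}\int\vartheta(y)u_j(x'-ty)\,dy$, where $\vartheta\in\C_c^\infty(\mathbb R^{n-1})$ has integral one and vanishing first and second moments.

\begin{proof}[Proof of Theorem~\ref{thm:bartnik}]
Let $(f,\tau,\phi)$ be given. Extend $\tau$ to be independent of $t$, and put $\hat\tau=\chi\tau$. If a function $u$ vanishes on $\Sigma$, then on $\Sigma$ we have
\[
(ug)^\intercal=0,\qquad DH|_g(ug)=\tfrac{n-1}2\,\partial_tu,\qquad L_g(ug)=-(n-1)(\partial_t^2u+H_g\partial_tu).
\]
So we can prescribe first $\partial_tu\in\C^{1,\alpha}(\Sigma)$ and then $\partial_t^2u\in\C^{0,\alpha}(\Sigma)$ in such a way that $h_0=\hat\tau+ug$ satisfies
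\[
h_0^\intercal=\tau,\qquad DH|_g(h_0)=\phi,\qquad L_gh_0=f\qquad\text{on }\Sigma.
\]
Then $f-L_gh_0\in Y$, and $\widetilde G(f,\tau,\phi)=h_0+G(f-L_gh_0)$ is a bounded right inverse of $T$.

The map $\mathcal F(\gamma)=(R_\gamma-R_g,\gamma^\intercal-g^\intercal,H_\gamma-H_g)$ is smooth near $g$ and has derivative $T$ at $g$. Apply the inverse function theorem to $y\mapsto\mathcal F(g+\widetilde Gy)$, whose derivative at $0$ is the identity.
\end{proof}

\begin{corollary}\label{cor:curve}
If $w\in\C^{2,\alpha}_{-q}$ and $L_gw=0$, there is a curve of metrics $\gamma_s=g+sw+O(s^2)$ in $g+\C^{2,\alpha}_{-q}$ with $R_{\gamma_s}=R_g$, $\gamma_s^\intercal=g^\intercal+sw^\intercal$, and $H_{\gamma_s}=H_g+s\,DH|_g(w)$.
\end{corollary}

\begin{proof}
Solve $\mathcal F(g+sw+\widetilde Gy)=sTw$ for $y=y(s)$ by the implicit function theorem. Differentiating at $s=0$ gives $y'(0)=0$.
\end{proof}

\begin{remark}\label{rem:little}
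In \cite{HJ}, the weighted H\"older spaces are introduced as completions of the smooth compactly supported sections. Our proofs also work with that convention, using the corresponding closures on $\Sigma$. Smooth compactly supported functions in $\Int M$ are then dense in $Y$, and $Q_0$ maps them to smooth tensors. The operator $P^{-1}$ maps $\C_c^\infty(M)$ to smooth functions in $\C^{2,\alpha}_{-q'}$, where $q'>q$. The extension operator and the nonlinear maps preserve smoothness and compact support. So every operator above preserves the closures, and the test tensors in Lemma~\ref{lem:decay} belong to them.
\end{remark}

\section{Mass minimizers have static potentials}\label{sec:static}

Let $V_0$ be a static potential of $\mb$, extended smoothly from near infinity to $M$. For the metric $\mb$ we have $\mathsf S=\mb+O(r^{-2})$. So \eqref{eq:gronwall} and Schauder estimates give $V_0\in\C^{2,\alpha}_1$, and hence $L_g^*V_0\in\C^{0,\alpha}_{1-q}$. Set
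\[
\mathbb U_g(V,h)=V(\Div h-d\tr h)+(\tr h)\,dV-h(\nabla V,\cdot).
\]
The mass is defined by $m(\gamma,V_0)=\lim_{r\to\infty}\int_{S_r}\mathbb U_{\mb}(V_0,\gamma-\mb)(\nu)$, where $\nu$ points toward infinity.

\begin{lemma}\label{lem:variation}
Let $V$ be smooth with $V-V_0\in\C^{2,\alpha}_{1-q}$. Along the curve of Corollary~\ref{cor:curve},
\begin{equation}\label{eq:variation}
\frac d{ds}\Big|_{s=0}m(\gamma_s,V_0)=-\int_Mw\cdot L_g^*V+\int_\Sigma\Big(w^\intercal\cdot\big(\nu(V)g^\intercal-VA_g\big)-2V\,DH|_g(w)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\gamma_s-g$. Replacing $(\mb,V_0)$ by $(g,V)$ changes the flux of $\mathbb U(\cdot,h)$ through $S_r$ by $O(r^{n-2q})$. Since $\Div\mathbb U_g(V,h)=VL_gh-h\cdot L_g^*V$, we get
\[
m(\gamma_s,V_0)-m(g,V_0)=\int_M(VL_gh-h\cdot L_g^*V)+\int_\Sigma\mathbb U_g(V,h)(\nu).
\]
Here $VL_gh=-V\mathcal N(h)=O(s^2r^{1-2q})$, so this term contributes $O(s^2)$.

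On $\Sigma$, let $\sigma=h(\nu,\cdot)^\intercal$. The standard formula $2DH|_g(h)=\nu(\tr h^\intercal)-2\Div_\Sigma\sigma-h(\nu,\nu)H_g$ gives
\[
\mathbb U_g(V,h)(\nu)=h^\intercal\cdot\big(\nu(V)g^\intercal-VA_g\big)-2V\,DH|_g(h)-\Div_\Sigma(V\sigma).
\]
The last term integrates to zero, and $h=sw+O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
(1) Put $\beta=-L_g^*V_0$. For $h\in X_c$, the tensor $w=h-GL_gh$ lies in $X$ and satisfies $Tw=0$. Its curve $\gamma_s$ consists of competitors with the Bartnik data of $g$. So \eqref{eq:variation} with $V=V_0$ gives $\int w\cdot\beta=0$.

This says that $\lambda(f)=\int Gf\cdot\beta$ satisfies the hypothesis of Lemma~\ref{lem:decay}. With $v$ from that lemma, $V=V_0+v$ solves $L_g^*V=0$. By Lemma~\ref{lem:static}, $V$ is smooth up to $\Sigma$. The same lemma applied to $\mb$ shows that $V_0$ does not tend to zero, so $V\not\equiv0$.

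(2) Part (1) applies. A static metric has constant scalar curvature \cite{Co}, so $R_g=-n(n-1)$ and $\Delta V=nV$. By Theorem~\ref{thm:bartnik}, every smooth pair $(\tau,\phi)$ has the form $(w^\intercal,DH|_g(w))$ with $L_gw=0$. Hence \eqref{eq:variation} gives
\[
\int_\Sigma\Big(\tau\cdot\big(\nu(V)g^\intercal-VA_g\big)-2V\phi\Big)\ge0\qquad\text{whenever }H_g+s\phi\le H_0\text{ for small }s>0 .
\]
Taking $\phi=0$ gives $VA_g=\nu(V)g^\intercal$. Taking $\phi\le0$ gives $V\ge0$ on $\Sigma$. Since also $\liminf_{r\to\infty}V\ge0$, the strong maximum principle yields $V>0$ in $\Int M$. At a zero of $V$ on $\Sigma$ we would have $\nu(V)=0$, contrary to Hopf's lemma. So $V>0$ on $M$. Finally, if $H_g<H_0$ somewhere, a nonzero $\phi\ge0$ supported there violates the inequality.
\end{proof}

\section{Rigidity of minimizers with zero mass}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
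Theorem~\ref{thm:static} gives a static potential $V>0$, with $\nu(V)=V$ and $A_g=g^\intercal$ on $\Sigma$.

\smallskip\noindent{\bf Step 1: The metric is Einstein.}
The tensor $\mathcal E=\Ric_g+(n-1)g$ is trace free and divergence free, and $\nabla^2V=V(g+\mathcal E)$. This gives the identity of Y.~Shen and X.~Wang \cite{Sh,Wa2},
\begin{equation}\label{eq:shen}
\Div\big(\mathcal E(\nabla V,\cdot)\big)=V|\mathcal E|^2 .
\end{equation}
First integrate it for $(\mb,V_0)$ between two distant level sets of $r$. Since $\mathcal E_{\mb}(\partial_r,\cdot)=0$, we find $\mathcal E_{\mb}=0$, that is, $\Ric_{h_N}=k(n-2)h_N$. For such a reference metric, the mass is given by
\[
-\tfrac{n-2}2\,m(g,V_0)=\lim_{r\to\infty}\int_{S_r}\mathcal E(\nabla V_0,\nu);
\]
see \cite[Theorem 3.3]{He} and \cite[(4.40)]{BCH}. As $\mathcal E=O(r^{-q})$, we may replace $V_0$ by $V$ in this limit.

On $\Sigma$, the Codazzi equation gives $\mathcal E(\nu,\cdot)^\intercal=0$. Splitting $\Delta V=nV$ into tangential and normal parts then gives $\mathcal E(\nabla V,\nu)=V\mathcal E(\nu,\nu)=-\Delta_\Sigma V$. So both boundary terms vanish when we integrate \eqref{eq:shen} over $M$. Thus $\mathcal E=0$ and $\nabla^2V=Vg$.

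\smallskip\noindent{\bf Step 2: The geometry of $M$} (compare \cite{Ta,Ka,GJ}).
The function $V^2-|\nabla V|^2$ is constant. If $\Sigma\ne\emptyset$, it vanishes at a maximum point of $V|_\Sigma$. Then $\nabla\log V$ is a unit vector field equal to $\nu$ on $\Sigma$, and $\nabla^2\log V=g-(d\log V)^2$. Its flow gives an injective local diffeomorphism $[0,\infty)\times\Sigma\to M$. This map is proper, because $\log V$ grows at unit rate along the flow, so it is onto. Therefore $g=dt^2+e^{2t}g^\intercal$ and $V$ is a constant multiple of $e^t$. By Step 1, $g^\intercal$ is Ricci flat.

Let $\Sigma=\emptyset$. If $V$ has a critical point, then $(M,g)$ is hyperbolic space and $V$ is a multiple of the hyperbolic cosine of the distance to that point \cite{Ta,Ka}. Otherwise the unit speed gradient lines of $V$ are complete geodesics on which $V''=V$ and $V,V'>0$. This forces $|\nabla V|=V$, and the flow gives $M=\mathbb R\times F$ and $g=dt^2+e^{2t}g_F$ with $F$ complete. An ALH manifold has bounded curvature, and its sufficiently short loops are contractible. Letting $t\to-\infty$ shows that $F$ is flat and simply connected. So $(M,g)$ is again hyperbolic space.

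\smallskip\noindent{\bf Step 3: The conformal infinity.}
Let $s$ be $\mb$-arclength along the $r$-lines. The radial and mixed components of $\nabla_{\mb}^2V_0=V_0\mb$ give $V_0=r\omega+ce^{-s}$, where $\omega\in\C^\infty(N)$ and $c$ is a constant. Its trace shows that $\Delta_N\omega+(n-1)k\omega$ is constant, so $\omega$ is constant if $k\le0$. Also $\omega\ge0$, and $\omega\not\equiv0$ because $V_0$ does not tend to zero.

If $\Sigma=\emptyset$ and $k=1$, nothing remains to be proved. In every other case $\omega>0$ and $V\to\infty$, either because $k\le0$ or by Step 2. From $V-V_0\in\C^{2,\alpha}_{1-q}$ we get
\[
V=r\omega+o(1),\qquad r\partial_rV=r\omega+o(1),\qquad|d_NV|_{h_N}=O(r).
\]
So for large $l$, the level set $\{V=l\}$ is a graph $r=l/\omega+o(1)$ over $N$ with $|d\log r|_{h_N}=O(1)$. Its induced metric, divided by $l^2$, converges uniformly to $\omega^{-2}h_N$.

By Step 2, these rescaled level sets are isometric to one fixed manifold, up to scale factors tending to $1$. That manifold is Ricci flat if $\Sigma\ne\emptyset$. It is a round sphere if $\Sigma=\emptyset$, since $V$ then has a minimum. By the Arzel\`a--Ascoli and Myers--Steenrod theorems, it is isometric to $(N,\omega^{-2}h_N)$.

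On a closed manifold, conformal metrics of constant scalar curvature have scalar curvatures of the same sign. Since $R_{h_N}=k(n-1)(n-2)$, we conclude that $k=1$ if $\Sigma=\emptyset$, and $k=0$ otherwise. In the latter case $\omega$ is constant, so $(\Sigma,g^\intercal)$ is homothetic to $(N,h_N)$. Step 2 then gives the stated form of $g$.
\end{proof}

\end{document}
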